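# The Gaussian multiple-access channel with imperfect feedback: exact capacity arcs and strict converses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozarow found the capacity region of the two-user Gaussian multiple-access channel with noiseless feedback to both transmitters. We show that noiseless feedback to only one transmitter achieves two arcs of his curved boundary exactly, at all powers. The two capacity regions coincide up to $1/P_1+1/P_2$ nats below Ozarow's sum capacity. We also prove two converses that the dependence-balance bound does not give. Ozarow's sum capacity requires two noiseless links, and no point of his curved boundary is achievable without at least one.

## 1. Problem and results

We use the model of Lapidoth and Wigger [1]:
$$Y_t=X_{1,t}+X_{2,t}+Z_t,\qquad Z_t\ \text{i.i.d. }\mathcal N(0,1).$$
The messages $M_1,M_2$ are independent and uniform. Transmitter $j$ has expected average power at most $P_j>0$ and observes $Y+W_j$ strictly causally. The receiver observes only $Y$.

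The pairs $(W_{1,t},W_{2,t})$ are i.i.d. centered Gaussian and independent of $(M_1,M_2,Z)$. They have variances $\sigma_1^2,\sigma_2^2$ and arbitrary correlation. Link $j$ is *noiseless* if $\sigma_j=0$, and $\sigma_j=\infty$ means that it is absent. Let $\mathcal C$ be the closed capacity region under average error probability. Rates are in nats.

For $0\le\rho<1$ put
$$D_j=P_j(1-\rho^2),\qquad V=1+P_1+P_2+2\rho\sqrt{P_1P_2}.$$
Let $\mathcal P(\rho)$ be the set of nonnegative pairs with $R_j\le\frac12\log(1+D_j)$ and $R_1+R_2\le\frac12\log V$.

With two noiseless links, Ozarow [2] proved that the capacity region is
$$\mathcal C_{\rm Oz}=\bigcup_{0\le\rho\le\rho^*}\mathcal P(\rho),$$
where $\rho^*\in(0,1)$ solves $(1+D_1)(1+D_2)=V$. This is the cut-set bound, so it always contains $\mathcal C$. Outside the no-feedback region $\mathcal P(0)$, its boundary consists of two arcs, parametrized by $0<\rho\le\rho^*$:
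$$A_1(\rho)=\tfrac12\Big(\log(1+D_1),\ \log\tfrac{V}{1+D_1}\Big),\qquad A_2(\rho)=\tfrac12\Big(\log\tfrac{V}{1+D_2},\ \log(1+D_2)\Big).$$
They meet at $\rho^*$, in the unique point of maximal sum rate $C^*=\frac12\log V(\rho^*)$.

### Previous results

**Inner bounds.** The Cover–Leung region [3] is achievable with one noiseless link [4,5]. Another one-link scheme appears in [6]. Lapidoth and Wigger [1] answered a question of van der Meulen by showing that one link can beat Cover–Leung. They also showed that noisy feedback always helps, and that $\mathcal C\to\mathcal C_{\rm Oz}$ as both noises vanish. To my knowledge, no point of Ozarow's arcs was known to be achievable with imperfect feedback.

**Outer bounds.** Gastpar and Kramer [8] and Tandon and Ulukus [9] add the dependence-balance constraint of Hekstra and Willems [7] to the cut-set bound. For independent feedback noises, the bound of [9] contains $\mathcal P(\rho)$ whenever
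$$V-1\le D_1+D_2+\frac{D_1D_2}{1+(\sigma_1^{-2}+\sigma_2^{-2})^{-1}}.$$
With one noiseless link this bound equals $\mathcal C_{\rm Oz}$. With two noisy links it excludes the sum-rate point but contains initial parts of both arcs. Gohari and Kramer [10] strengthen dependence balance using auxiliary receivers. I know of no earlier result separating one noiseless link from two on this channel.

### New results

**Theorem 1.** Fix $P_1,P_2>0$.

**(a)** Suppose at least one link is noiseless. Then $\mathcal P(\rho)\subseteq\mathcal C$ for all sufficiently small $\rho>0$, and also whenever
$$(1+D_1)(1+D_2)\ge(2-\rho^2)V.\tag{1}$$
Moreover, $\mathcal C$ and $\mathcal C_{\rm Oz}$ coincide in the half-plane
$$R_1+R_2\le C^*-\frac1{P_1}-\frac1{P_2}.\tag{2}$$

**(b)** If at least one link is noisy or absent, the sum capacity is strictly less than $C^*$.

**(c)** If neither link is noiseless, $\mathcal C$ contains no point of either arc.

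For $P_1=P_2=P\to\infty$, part (a) determines the one-link capacity region exactly outside a cap of depth $2/P$ and diameter $O(P^{-1/2})$.

At $P=100$, condition (1) holds for $\rho\le0.892$, while $\rho^*\approx0.903$. The undetermined cap is then less than $0.003$ nats deep. For comparison, Cover–Leung falls $0.022$ nats short of $C^*$, and the whole feedback gain is $0.32$ nats.

Parts (b) and (c) show that the bound of [9] is never tight when feedback is present but imperfect.

## 2. A coding theorem for one link

**Theorem 2.** Suppose $\sigma_2=0$. Let $r,p\in(-1,1)$, $g,\chi\in\mathbb R$ and $0<\Pi\le P_1$. Put $\kappa=(1-pr)^2/(1-p^2)$, and assume
$$(\chi-r\Pi)^2\le(P_1-\Pi)\Pi(1-r^2),\qquad g^2(\Pi+\kappa)=P_2.\tag{3}$$
Then $\mathcal C$ contains the closure of the set of nonnegative pairs satisfying
$$\begin{aligned}
R_1&<a:=\tfrac12\log\Big(1+P_1-\frac{\chi^2}{\Pi+1-r^2}\Big),\\
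R_2&<\log|p-g(1-pr)|,\\
R_1+R_2&<\tfrac12\log(1+P_1+P_2+2g\chi).
\end{aligned}\tag{4}$$

In each block, transmitter 1 sends a codeword plus an analog signal that depends on its *future* messages. Transmitter 2 decodes the codeword and is left with a noisy preview of the next block. This correlates the inputs, but it also correlates successive outputs. Message-dependent rotations make the latter correlation carry information, so it costs no sum rate.

The scheme builds on decoding at a transmitter [3], linear feedback recursions [2,11], the relation between instability and rate [12], and backward decoding [13].

### Step 1. A scalar template

Fix an integer $B$ and $\varepsilon>0$. For $1\le t\le B$, take independent centered Gaussian pairs $\mathbf Q_t=(Q_t,Q_t')$ with covariance
$$\begin{pmatrix}P_1-\Pi&\chi-r\Pi\\ \chi-r\Pi&\Pi(1-r^2)\end{pmatrix}.$$
Independently, take $U_t\sim\mathcal N(0,\varepsilon)$ and $\xi_{B+1}\sim\mathcal N(0,\Pi)$. Define, backward in time,
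$$X_{1,t}=\xi_{t+1}+Q_t,\qquad \xi_t=r\xi_{t+1}+Q_t'.\tag{5}$$
Then $\operatorname{Var}X_{1,t}=P_1$, $\operatorname{Var}\xi_t=\Pi$ and $\operatorname{Cov}(X_{1,t},\xi_t)=\chi$.

Write $S_t=X_{1,t}+Z_t$, which transmitter 2 learns from its feedback. At a preliminary time $0$, set $X_{1,0}=\xi_1/\sqrt\kappa$, $X_{2,0}=0$ and $\hat\xi_1=\sqrt\kappa\,S_0$. For $t\ge1$ set
$$X_{2,t}=g\hat\xi_t+U_t,\qquad \hat\xi_{t+1}=p(\hat\xi_t-Q_t')+(1-pr)(S_t-Q_t).\tag{6}$$
The error $\eta_t=\hat\xi_t-\xi_t$ satisfies $\eta_{t+1}=p\eta_t+(1-pr)Z_t$. It is stationary with variance $\kappa$, so $\operatorname{Var}X_{2,t}=P_2+\varepsilon$. Also
$$Y_t=X_{1,t}+g\xi_t+J_t,\qquad J_t=g\eta_t+Z_t+U_t.$$

Put $J_0=Z_0$ and
$$s=\tfrac12\log\operatorname{Var}Y_1=\tfrac12\log(1+P_1+P_2+\varepsilon+2g\chi).$$
Write the entropy rate of the stationary process $(J_t)_{t\ge1}$ as $\ell+\frac12\log2\pi e$. The Kolmogorov–Szegő and Jensen formulas give
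$$\ell=\frac1{4\pi}\int_{-\pi}^{\pi}\log\left(\varepsilon+\left|\frac{1-(p-g(1-pr))e^{i\theta}}{1-pe^{i\theta}}\right|^2\right)d\theta\ \ge\ \log|p-g(1-pr)|.$$

### Step 2. Three information quantities

**(i)** Let $a_t=I(\mathbf Q_t;S_0^t\mid\mathbf Q^{t-1})$. Given $\mathbf Q^{t-1}$, observing $S_0^{t-1}$ amounts to observing $\xi_t$ in Gaussian noise of variance $1/\lambda_t$, where $\lambda_1=1/\kappa$ and $\lambda_{t+1}=r^2\lambda_t+1$. Expanding $I(\mathbf Q_t,\xi_{t+1};S_0^t\mid \mathbf Q^{t-1})$ in two ways gives
$$a_t+\tfrac12\log(1+\Pi\lambda_{t+1})=\tfrac12\log(1+\Pi\lambda_t)+\tfrac12\log\Big(1+P_1-\frac{\chi^2}{\Pi+1/\lambda_t}\Big).$$
Since $\lambda_t\to1/(1-r^2)$, we have $a_t\to a$.

**(ii)** Let
$$b_t=I(Y_t;\mathbf Q_t^B,\xi_{B+1},Y_{t+1}^B)=h(Y_t)-h(J_t\mid J_{t+1}^B).$$
Then $b_t\to s-\ell$ as $B-t\to\infty$.

**(iii)** Let $I_B=I(U_1^B;J_0^B)$. Given $U$, the map $Z\mapsto J$ is triangular with unit diagonal. Hence
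$$I_B=h(J_1^B)+h(Z_0\mid J_1^B)-h(Z_0^B)\ge B\ell-O(1).$$
Here we used $h(Z_0\mid J_1^B)\ge h(Z_0\mid J_1,\eta_2)>-\infty$. Finiteness holds because $J_1$ contains the independent term $U_1$, and $\eta_2$ contains a nonzero multiple of $Z_1$.

Now fix rates satisfying (4). Set $R_{1,t}=R_1$ if $a_t>R_1$, and $R_{1,t}=0$ for the boundedly many other $t$. Since $R_2+(R_1-s+\ell)^+<\ell$, for large $B$ we have
$$BR_2+\sum_{t=1}^B(R_{1,t}-b_t)^+<I_B.\tag{7}$$

### Step 3. Encoding

Replace each time by a block of $n$ channel uses. Split $M_1$ into $(m_1,\dots,m_B)$, where $m_t$ takes $e^{nR_{1,t}}$ values. Generate the following independently:

- for each $t$ and each value $m$ of $m_t$, a word $\mathbf Q_t(m)$ of $n$ i.i.d. template pairs and a Haar orthogonal matrix $O_t(m)$;
- for each of the $e^{nBR_2}$ values of $M_2$, i.i.d. words $U_1,\dots,U_B$;
- one i.i.d. word $\xi_{B+1}$.

Transmitter 1 uses (5) with $\mathbf Q_t=\mathbf Q_t(m_t)$, and with $\xi_{t+1}$ replaced by $O_t(m_t)\xi_{t+1}$ on both right-hand sides. After block $t$, transmitter 2 decodes $m_t$. It then applies the update in (6) and multiplies the result by $O_t(m_t)^{\mathsf T}$.

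We analyze the ideal system in which transmitter 2 is given the correct $m_t$ after each block. The actual system agrees with it until the first error.

Let $F_0=F_1=I$ and $F_{t+1}=F_tO_t(m_t)$. Multiplying all vectors of index $t$ by $F_t$ turns the ideal system into $n$ independent copies of the template. Unused codebook entries are independent of all signals. The usual information-density threshold test therefore lets transmitter 2 decode every $m_t$ reliably.

### Step 4. Decoding

The receiver first makes a list of candidates $m'=(m'_1,\dots,m'_B)$ for $M_1$.

For each candidate and each $t$, it applies the template's linear predictor $\mathbb E[Y_t\mid\mathbf Q_t^B,\xi_{B+1},Y_{t+1}^B]$ coordinatewise. It uses the candidate's codewords, and the candidate's rotations to bring later vectors into the coordinates of block $t$. The result has the form
$$\hat Y_t=\alpha_t Q_t(m'_t)+\alpha_t'Q_t'(m'_t)+O_t(m'_t)u_t,$$
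where $u_t$ depends only on later outputs, later codebook entries and $\xi_{B+1}$.

The candidate survives if, for every $t$ with $b_t>0$, the cosine of the angle between $Y_t$ and $\hat Y_t$ exceeds a fixed threshold slightly below $\sqrt{1-e^{-2b_t}}$. The true message survives with probability tending to one.

Expose a candidate's codebook entries backward in time. If $m'_t\ne m_t$, then $\hat Y_t$ is conditionally rotation invariant. A spherical cap of angular radius $\phi\le\pi/2$ has probability at most $(\sin\phi)^{n-1}$. So test $t$ is passed with conditional probability at most $e^{-n(b_t-\delta)}$, where $\delta>0$ can be made arbitrarily small. The expected list size is therefore at most
$$\prod_{t=1}^B\big(1+e^{n(R_{1,t}-b_t+\delta)}\big).\tag{8}$$

For each survivor, the receiver computes the residuals $J_0^B$ implied by that candidate. For each value of $M_2$, it rotates the residuals and the words $U_t$ by the candidate's matrices $F_t$. It accepts if the template information density of $(U_1^B;J_0^B)$, summed over the $n$ coordinates, exceeds $n(I_B-\delta)$.

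The true pair is accepted with probability tending to one. A wrong word $U$ is independent of the list and the residuals. By Markov's inequality it is accepted with probability at most $e^{-n(I_B-\delta)}$ per survivor. By (7) and (8), the receiver finds $M_2$ reliably.

Knowing $M_2$ and $Y$, the receiver now simulates transmitter 2 and obtains its decisions on $M_1$.

Finally, let a transmitter fall silent if it would exceed its expected template energy by a factor $1+\delta$. This has vanishing probability. Append idle channel uses to meet the power constraints. Their fraction vanishes as $B\to\infty$ and $\delta,\varepsilon\to0$. ∎

## 3. Proof of Theorem 1(a)

By symmetry assume $\sigma_2=0$. By time sharing, $\mathcal P(\rho)$ is achievable once $A_1(\rho)$ and $A_2(\rho)$ are. Fix $0<\rho\le\rho^*$, and for the rest of the paper put
$$c=\rho\sqrt{P_2/P_1},\qquad\beta=\sqrt{1+D_2},\qquad\tau=\frac{1+c}{\beta}.$$
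Then
$$V=\beta^2(1+\tau^2P_1).\tag{9}$$

Our first two parameter choices have $0<r<1$, $\Pi=r^2P_1$, $\chi=rP_1$ and $g=c/r$. For such choices, (3) reduces to $g^2\kappa=D_2$, the sum bound in (4) is $\frac12\log V$, and
$$e^{2a}-1=\frac{P_1}{1+P_1r^2/(1-r^2)}.$$

**The point $A_2(\rho)$.** We show that it is achievable whenever
$$\tau\rho\le(1-\tau^2)\sqrt{1-\rho^2}.\tag{10}$$
This condition implies $\tau<1$, so $r=c\beta/(\beta^2-1-c)$ lies in $(0,1)$. Take $p=-1/\beta$. Then $g(1-pr)=(\beta^2-1)/\beta$, which gives $g^2\kappa=D_2$ and $|p-g(1-pr)|=\beta$. Moreover,
$$\frac{P_1r^2}{1-r^2}=\frac{P_1c^2\beta^2}{(\beta^2-1)(\beta^2-(1+c)^2)}=\frac{\rho^2}{(1-\rho^2)(1-\tau^2)}.$$
So (10) gives $e^{2a}-1\ge\tau^2P_1$, which suffices by (9).

Condition (10) holds for small $\rho$, since $\tau\to(1+P_2)^{-1/2}<1$.

It also follows from (1). With $x=1-\rho^2$, conditions (1) and (9) give $\tau^2\le x/(1+x)$. Hence
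$$\tau^2\rho^2\le\frac{x(1-x)}{1+x}\le\frac{x}{(1+x)^2}\le x(1-\tau^2)^2.$$

**The point $A_1(\rho)$ under (1).** Take $p=r=\rho/\sqrt{\rho^2+D_1}$. Then $g^2\kappa=D_2$ and $e^{2a}-1=D_1$. By (1),
$$|p-g(1-pr)|^2=\frac{(\sqrt{D_1D_2}-\rho)^2}{\rho^2+D_1}=\frac{(1+D_1)(1+D_2)-(1-\rho^2)V}{\rho^2+D_1}\ge\frac V{1+D_1}.$$

**The point $A_1(\rho)$ for small $\rho$.** Fix $g>0$ with $1+P_2/(1+P_1)<g^2<1+P_2$, and take
$$p=r=-1/g,\qquad\Pi=(1+P_2-g^2)/g^2,\qquad\chi=\rho\sqrt{P_1P_2}/g.$$
Then $g^2(\Pi+\kappa)=P_2$, $e^{2a}-1=D_1$ and $|p-g(1-pr)|=g$.

The lower bound on $g^2$ says that $\Pi<P_1(1-r^2)$. So the inequality in (3) is strict at $\rho=0$, and so is $V/(1+D_1)<g^2$. Both persist for small $\rho$.

**The half-plane (2).** Put $m=\sqrt{P_1P_2}$ and $\epsilon=1/P_1+1/P_2\ge2/m$. Take a point of $\mathcal C_{\rm Oz}$ satisfying (2). Let $\rho\ge0$ be minimal with $R_1+R_2\le\frac12\log V(\rho)$. The point lies in $\mathcal P(\rho)$, so we may assume $\rho>0$.

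Then $V(\rho^*)\ge(1+2\epsilon)V$. Since $V\ge2m$,
$$\rho^*-\rho\ge\epsilon V/m\ge2\epsilon.\tag{11}$$
Write $x=1-\rho^2$, $x_*=1-\rho^{*2}$ and
$$f(\rho)=(1+D_1)(1+D_2)-V=m^2x^2-(P_1+P_2)\rho^2-2m\rho.$$
From $f(\rho^*)=0$ we get $x_*^2\le2\epsilon$. With (11) this gives $(1-\rho^{*2})^2\le\rho^*$, so $\rho^*>1/2$. Therefore
$$f(\rho)\ge m^2(x^2-x_*^2)\ge m^2x\rho^*(\rho^*-\rho)\ge m\epsilon\rho^*xV\ge xV.$$
This is (1). ∎

## 4. Tools for the converses

The converses run a hypothetical code several times with the same message $M_1$. They combine the resulting signals of transmitter 2 to predict $X_1$ more accurately than its rate allows.

For random sequences of length $n$, write $\langle A,B\rangle=\frac1n\sum_t\mathbb E A_tB_t$ and $\|A\|^2=\langle A,A\rangle$. Put $\mathsf h(\alpha)=\frac12\log2\pi e\alpha$.

We use three published results. In the last two, $T$ is a random vector in $\mathbb R^n$ with finite second moment, and $\xi$ is an independent standard Gaussian vector.

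- **Talagrand [14].** The monotone coupling of a law $\mu$ on $\mathbb R$ with $\mathcal N(0,1)$ has mean squared distance at most $2D(\mu\|\mathcal N(0,1))$.
- **Costa [15].** The function $s\mapsto\exp(2h(T+\sqrt s\,\xi)/n)$ is concave on $[0,\infty)$. The conditional version follows because geometric means preserve concavity.
- **I–MMSE [16].** The derivative of $I(T;\sqrt\gamma\,T+\xi)$ in $\gamma$ is half the minimum mean squared error. That error is nonincreasing in $\gamma$, so
$$\|T-\mathbb E[T\mid T+\sqrt s\,\xi]\|^2\le\tfrac{2s}n I(T;T+\sqrt s\,\xi).$$

Transport inequalities and Hermite expansions were used for other Gaussian network problems in [17] and [18].

### 4.1 Nearly white sequences

Call a scalar or vector sequence $J$ *nearly white given $\Theta$*, with nonsingular covariance $\Sigma$, if
$$\mathbb E\,D\big(P_{J|\Theta}\,\|\,\mathcal N(0,\Sigma)^{\otimes n}\big)=o(n).$$
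For scalar $J$ and $\Sigma=\alpha$ we have the following facts.

**(W1)** If $J$ is nearly white, let $G_t$ be the standard normal quantile transform of $J_t$ under its conditional law given $(\Theta,J^{t-1})$. Then $G_t$ is standard normal and independent of $(\Theta,J^{t-1})$. The chain rule and Talagrand's inequality give $\|J-\sqrt\alpha\,G\|\to0$. Hence $\langle J,A\rangle\to0$ whenever $\|A\|=O(1)$ and each $A_t$ is a function of $(\Theta,J^{t-1})$.

**(W2)** $J$ is nearly white if and only if $\|J\|^2\to\alpha$ and $h(J\mid\Theta)\ge n\mathsf h(\alpha)-o(n)$. This follows by expanding the divergence and using (W1).

**(W3)** Near whiteness survives adding $\Gamma$ to $\Theta$ if $I(\Gamma;J\mid\Theta)=o(n)$.

By the chain rule, a pair $(J,W)$ is nearly white with diagonal covariance exactly when $W$ is nearly white given $\Theta$ and $J$ is nearly white given $(\Theta,W)$.

### 4.2 Noisy feedback that costs no entropy

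**Lemma 3.** Let $(J,W)$ be nearly white given $\Theta$, with covariance $\operatorname{diag}(\alpha,\omega)$. Let $X_t$ be a function of $(\Theta,(J+W)^{t-1})$, with $\|X\|=O(1)$. Suppose
$$h(X+J\mid\Theta)\le n\mathsf h(\alpha)+o(n).$$
Then there are a variable $\Gamma$, generated from $(\Theta,J+W)$ and fresh randomness, and a function $\bar X$ of $(\Theta,\Gamma)$, such that
$$I(\Gamma;J+W\mid\Theta)=o(n),\qquad\|X-\bar X\|\to0.$$

*Proof.* Put $F=\frac{\alpha}{\alpha+\omega}(J+W)$ and $H=J-F$. The pair $(F,H)$ is nearly white with covariance $\operatorname{diag}(a,b)$, where $a,b>0$ and $a+b=\alpha$.

Let $T=X+F$. With fresh standard Gaussian $\xi$, define
$$\Gamma_s=T+\sqrt s\,\xi,\qquad \mathsf N(s)=\frac{e^{2h(\Gamma_s\mid\Theta)/n}}{2\pi e}.$$
Given $\Theta$, the map $F\mapsto T$ shifts each coordinate by a function of earlier ones. It preserves entropy, so $\mathsf N(0)\to a$.

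By (W1), there is an i.i.d. $\mathcal N(0,b)$ sequence $\bar H$ with $\|H-\bar H\|\to0$. It is a function of $(\Theta,F,H)$ and is independent of $(\Theta,F)$.

Fix $\delta>0$ and put $\Delta=\bar H-H+\sqrt\delta\,\xi$. Given $(\Theta,F)$, the sum $X+J+\Delta$ has the law of $\Gamma_{b+\delta}$. Thus
$$\begin{aligned}I(F;\Gamma_{b+\delta}\mid\Theta)&\le I(F;X+J,\Delta\mid\Theta)\\&\le h(X+J\mid\Theta)+h(\Delta)-h(H\mid\Theta,F)-n\mathsf h(\delta)\\&\le\tfrac n2\log(\alpha/b)+o(n).\end{aligned}$$
So $\mathsf N(b+\delta)\le(b+\delta)\alpha/b+o(1)$. Costa's concavity, followed by $\delta\to0$, gives $\limsup\mathsf N(s)\le a+s$ for every $s>b$. By I–MMSE,
$$\|T-\mathbb E[T\mid\Theta,\Gamma_s]\|^2\le s\log(\mathsf N(s)/s)\le a+o(1).$$

Choose $s_n\to\infty$ slowly enough that this bound persists. Set $\Gamma=\Gamma_{s_n}$ and $\bar X=\mathbb E[T\mid\Theta,\Gamma]$. Then $I(\Gamma;F\mid\Theta)\le n\|T\|^2/(2s_n)=o(n)$.

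By (W3) and (W1), $\langle F,X-\bar X\rangle\to0$. Consequently
$$\|X-\bar X\|^2=\|T-\bar X\|^2-\|F\|^2+o(1)\le o(1).\qquad∎$$

### 4.3 Codes achieving a point of the arcs

Suppose that $\sigma_1>0$ and that a sequence of codes achieves $A_2(\rho)$ for some $0<\rho\le\rho^*$. An absent link can be replaced by a noisy link that the code ignores, so we take both variances finite.

Fano's inequality and Gaussian maximum entropy give, for every fixed real $q$,
$$\begin{aligned}
nR_2-o(n)&\le h(Y\mid M_1,W_1)-n\mathsf h(1)\le\tfrac n2\log(1+\|X_2-qX_1\|^2),\\
n(R_1+R_2)-o(n)&\le h(Y)-n\mathsf h(1)\le\tfrac n2\log(1+\|X_1+X_2\|^2).
\end{aligned}\tag{12}$$
Pass to a subsequence on which the powers converge to $p_j\le P_j$ and the normalized correlation converges to $\rho'$. The first line gives $p_2(1-\rho'^2)\ge D_2$, so $|\rho'|\le\rho$. The second then forces $p_j=P_j$ and $\rho'=\rho$.

Thus $h(Y)\le n\mathsf h(V)+o(n)$. Fano's inequality now also gives
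$$h(Y\mid M_1)\le n\mathsf h(\beta^2)+o(n),\qquad h(Y\mid M_1,M_2)\le n\mathsf h(1)+o(n).\tag{13}$$

Let $J^0=Y-(1+c)X_1=Z+X_2-cX_1$. Then $\|J^0\|^2\to\beta^2$, and $h(J^0\mid M_1,W_1)=h(Y\mid M_1,W_1)$. By (12) and (W2), $(J^0,W_1)$ is nearly white given $M_1$. By recursion on $t$, the input $X_{1,t}$ is a function of $(M_1,(J^0+W_1)^{t-1})$.

By (13), Lemma 3 applies to $(1+c)X_1$. It yields an augmented message $M=(M_1,\Gamma)$ and a function $\bar X$ of $M$ such that
$$\|X_1-\bar X\|\to0,\qquad I_n:=I(M;M_2,W_1,W_2,Z)=o(n).$$
If transmitter 1 has no feedback, one can simply take $M=M_1$ and $\bar X=X_1$.

Define
$$S=X_1+Z,\qquad N=X_2-c\bar X,\qquad J=Y-(1+c)\bar X,\qquad\Omega=(M_2,W_2).$$
Then $X_{2,t}$ is a function of $(\Omega,S^{t-1})$, and
$$\|\bar X\|^2\to P_1,\qquad\|N\|^2\to D_2,\qquad\langle N,\bar X\rangle\to0.\tag{14}$$
Also $h(J\mid M)\ge h(Y\mid M_1)-o(n)$. By (12) and (W2), $J$ is nearly white given $M$, with variance $\beta^2$.

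### 4.4 Running the code several times

Choose $\delta=\delta_n\to0$ with $\|X_1-\bar X\|^2+I_n/n=o(\delta)$. Using fresh randomness, write
$$Z=\sqrt{1-\delta}\,Z^a+\sqrt\delta\,Z^b$$
with $Z^a,Z^b$ independent standard Gaussian sequences.

Let $\zeta$ be a standard Gaussian sequence independent of $M$. A *run driven by $\zeta$* samples the code's variables given $M$ in the order
$$(M_2,W_1,W_2),\ Z_1^a,\ Z_1^b,\ Z_2^a,\ Z_2^b,\ \dots$$
Each is drawn from its conditional law given $M$ and the earlier ones. The variable $Z_t^a$ is the quantile transform of $\zeta_t$. All other draws use private randomness independent of $(M,\zeta)$. Every run therefore has exactly the law of the original code.

The expected divergences of the conditional laws of all $Z_t^a,Z_t^b$ from $\mathcal N(0,1)$ sum to at most $I_n$. So $\|Z^a-\zeta\|^2\le2I_n/n$, and the conditional entropies of the $Z_t^b$ sum to at least $n\mathsf h(1)-I_n$.

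Define the residual
$$L=S-\bar X-\zeta=\sqrt\delta\,Z^b+\big[X_1-\bar X+\sqrt{1-\delta}\,Z^a-\zeta\big].$$
The bracket has norm $o(\sqrt\delta)$, and its $t$th term is determined before $Z^b_t$ is drawn. Hence
$$\|L\|^2=\delta(1+o(1)),\qquad\sum_th(L_t\mid\text{all draws before }Z_t^b)\ge n\mathsf h(\delta)-o(n),\tag{15}$$
where $M$ counts as the first draw. Note also that
$$N=J-\zeta-L.\tag{16}$$

**Lemma 4 (prediction bound).** Consider a fixed number of runs sharing $M$, with independent private randomness. Let $\nu_t$ be i.i.d. $\mathcal N(0,\Sigma)$ vectors, independent of $M$ and of that randomness, with $\Sigma$ nonsingular. Suppose the runs are generated in time order, with the coordinates of $\nu_t$ drawn one at a time among the other draws of time $t$.

An observer knows every run's $\Omega$. At time $t$ it sees every run's $L_t$ and a vector
$$O_t=v\bar X_t+\nu_t+d_t,$$
where $v$ is a fixed vector. Assume that:

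1. $\|d\|\to0$, and each coordinate of $d_t$ is determined before the matching coordinate of $\nu_t$ is drawn;
2. one coordinate of $O$ is $\bar X+\zeta$, where $\zeta$ drives one of the runs.

Then every predictor $\hat X$ with $\|\hat X\|=O(1)$, whose $t$th term uses only observations before time $t$, satisfies
$$\liminf\|\bar X-\hat X\|^2\ge\frac{\tau^2P_1}{v^{\mathsf T}\Sigma^{-1}v}.$$

*Proof.* Let there be $k$ runs, and let $\boldsymbol\Omega$ and $\mathbf L$ collect their variables.

By assumption 2, the observer can reconstruct $S$, and hence $Y$, in one run. It can therefore decode $M_1$. The $\Omega$'s are conditionally independent given $M$, so $I(M;\boldsymbol\Omega)\le kI_n$. It follows that
$$nR_1-o(n)\le h(O,\mathbf L\mid\boldsymbol\Omega)-h(O,\mathbf L\mid M,\boldsymbol\Omega).$$

Apply the chain rule in the order of the draws. By assumption 1 and (15), the second entropy is at least
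$$\tfrac n2\log\det(2\pi e\Sigma)+kn\mathsf h(\delta)-o(n).$$

Put $e_n=\|\bar X-\hat X\|^2$. The noise $\nu_t$ is independent of $\bar X_t-\hat X_t$. So the time-averaged second-moment matrix of $O_t-v\hat X_t$ is $\Sigma+e_nvv^{\mathsf T}+o(1)$. By maximum entropy and (15), the first entropy is at most
$$\tfrac n2\log\det\big(2\pi e(\Sigma+e_nvv^{\mathsf T})\big)+kn\mathsf h(\delta)+o(n).$$

Hence $e^{2R_1}\le1+e_nv^{\mathsf T}\Sigma^{-1}v+o(1)$. By (9), $e^{2R_1}=1+\tau^2P_1$. ∎

## 5. Proof of Theorem 1(c)

By symmetry it suffices to exclude $A_2(\rho)$. We use the setup of Section 4, now with $\sigma_2>0$ as well.

Condition on $\Theta=(M,M_2)$. By (W3), $W_2$ is nearly white. Also $\|S-\bar X\|^2\to1$, and
$$h(S\mid\Theta,W_2)\ge h(S\mid M_1,M_2,W_1,W_2)-o(n)=n\mathsf h(1)-o(n).$$
So $(S-\bar X,W_2)$ is nearly white given $\Theta$.

By recursion, $X_{2,t}$ is a function of $(\Theta,(S-\bar X+W_2)^{t-1})$. By (13), $h(X_2+S-\bar X\mid\Theta)\le n\mathsf h(1)+o(n)$. Lemma 3 therefore attaches to each run a variable $\Gamma'$ such that $N$ is within $o(1)$ in norm of a function of $(M,M_2,\Gamma')$. Moreover,
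$$I(M_2,\Gamma';\zeta\mid M)=I(\Gamma';\zeta\mid M,M_2)=o(n).$$

Take $k$ runs with the same $M$ and the same driver $\zeta$. They are conditionally independent given $(M,\zeta)$.

For $i\ne j$, data processing and (W3) show that $J^{(i)}$ and $\zeta$ are each nearly white given $(M,M_2^{(j)},\Gamma'^{(j)})$. By (W1) and (16), $\langle N^{(i)},N^{(j)}\rangle\to0$.

The observer with $O=\bar X+\zeta$ can compute every $X^{(i)}_{2,t}$ before time $t$. The predictor $\frac1{ck}\sum_iX_2^{(i)}$ has limiting squared error $D_2/(c^2k)$. By Lemma 4 this is at least $\tau^2P_1>0$, which is false for large $k$. ∎

## 6. Proof of Theorem 1(b)

By symmetry assume $\sigma_1>0$. Since $\mathcal C$ is compact, it suffices to exclude $A_2(\rho^*)$. Use the setup of Section 4 with $\rho=\rho^*$. Equation (9) and the definition of $\rho^*$ give
$$\tau^2=1-\rho^2.$$
Put $\gamma=1+\rho^2$, so that $1<\gamma<2$.

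### Step 1. Drive a second run with the output of the first

Take a run driven by $\zeta$. Let $G$ be the quantile transform of its $J$ given $M$, as in (W1). Let $Z^\circ$ be a fresh standard Gaussian sequence. Then
$$\zeta'=\tau G+\rho Z^\circ$$
is standard Gaussian and independent of $M$. Use it to drive a second run, whose variables we mark with primes.

By (16), $\|N-(\beta G-\zeta)\|\to0$. The variable $N'_t$ is a function of $M$, of $(G,Z^\circ)^{t-1}$, and of the second run's private randomness. Each of $G_t$ and $\zeta_t$ is independent of these. Thus $\langle N,N'\rangle\to0$, and
$$H:=N+N'\quad\text{satisfies}\quad\|H\|^2\to2D_2.$$

Since $Y=\tau\beta\bar X+J$, we have
$$\bar X+\zeta'=\frac\tau\beta Y+\rho\,O^\circ,\qquad O^\circ:=\rho\bar X+Z^\circ+\frac\tau\rho\Big(G-\frac J\beta\Big).$$
The last term of $O^\circ$ tends to zero in norm and is determined by the first run. An observer who sees $\bar X+\zeta$ and $O^\circ$, along with both $\Omega$'s and both residuals, can reconstruct $S$ and $S'$ causally. It therefore knows $X_{2,t}$ and $X'_{2,t}$ before time $t$.

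### Step 2. Hermite expansions

Let $K=(\zeta+\rho Z^\circ)/\sqrt\gamma$, and define
$$f(M,\zeta)=\mathbb E[N\mid M,\zeta],\qquad F(M,K)=\mathbb E[H\mid M,K].$$
Let $f_k,F_k$ be their degree-$k$ Hermite components in the Gaussian argument, for fixed $M$.

We use Mehler's formula. If $z,z'$ are jointly Gaussian standard vectors with cross-covariance $\theta I$, independent of $M$, then
$$\mathbb E[f_k(M,z)\mid M,z']=\theta^kf_k(M,z').$$

Along a diagonal subsequence, $\|f_k\|^2\to D_2u_k$ and $\|F_k\|^2\to D_2w_k$ for every $k$. Then
$$\sum_k u_k\le1,\qquad\sum_k w_k\le2.$$
Also $u_0=w_0=0$, because $\mathbb E[\beta G-\zeta\mid M]=0$ and $F_0=2f_0$.

### Step 3. Two correlated copies

Fix $r\in[0,1)$. Make a second copy of Step 1, marked with tildes, with the same $M$ and independent private randomness. Choose its Gaussian sequences so that $K$ and $\tilde K$ have cross-covariance $rI$. Let the complementary component $(\rho\zeta-Z^\circ)/\sqrt\gamma$ and its tilde counterpart be independent of each other and of $(K,\tilde K)$.

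Then $H$ and $\tilde H$ are conditionally independent given $(M,K,\tilde K)$. Mehler's formula gives
$$\langle H,\tilde H\rangle\to D_2\psi(r),\qquad\psi(r):=\sum_kw_kr^k.$$

Apply Lemma 4 to the four runs, with
$$O=(\bar X+\zeta,\ \bar X+\tilde\zeta,\ O^\circ,\ \tilde O^\circ),\qquad v=(1,1,\rho,\rho).$$
At each time, draw $\zeta_t,\tilde\zeta_t$ and advance the two first runs. Then draw $Z^\circ_t,\tilde Z^\circ_t$ and advance the two second runs. This order satisfies assumption 1.

The vector $v$ has amplitude $\sqrt\gamma$ along each of $K,\tilde K$ and zero along the complementary components. Hence $v^{\mathsf T}\Sigma^{-1}v=2\gamma/(1+r)$.

The average of the four signals of transmitter 2, divided by $c$, is $\bar X+(H+\tilde H)/(4c)$. By (14), its noise is asymptotically orthogonal to $\bar X$. The limiting noise power is
$$\frac{D_2(2+\psi(r))}{8c^2}=\frac{\tau^2P_1(2+\psi(r))}{8\rho^2}.$$
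Using the best scalar multiple of this average in Lemma 4 gives
$$\tau^2+\frac{8\rho^2}{2+\psi(r)}\le\frac{2\gamma}{1+r}.$$
Subtract $\gamma=\tau^2+2\rho^2$ from both sides and use $\psi\le2$. This yields
$$2-\psi(r)\le\frac{2\gamma}{\rho^2}\cdot\frac{1-r}{1+r}.$$
Letting $r\uparrow1$, first directly and then after dividing by $1-r$, we obtain
$$\sum_kw_k=2,\qquad\sum_kkw_k\le\frac\gamma{\rho^2}.\tag{17}$$
The first identity implies $\|H-F(M,K)\|^2=\|H\|^2-\|F\|^2\to0$.

### Step 4. The contradiction

Condition on $(M,Z^\circ)$. The first run is independent of $Z^\circ$. The second driver is $\tau G+\rho Z^\circ$, with $G$ standard Gaussian and independent of $(M,Z^\circ)$. Hence
$$\begin{aligned}
\mathbb E[H\mid M,Z^\circ]&=f_0+\sum_k\rho^kf_k(M,Z^\circ),\\
\mathbb E[F(M,K)\mid M,Z^\circ]&=\sum_k(\rho/\sqrt\gamma)^kF_k(M,Z^\circ).
\end{aligned}$$
The two left-hand sides differ by $o(1)$ in norm. Comparing each fixed degree gives $w_k=\gamma^ku_k$.

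Now (17), $\sum_k u_k\le1$ and $\rho^2=\gamma-1$ yield
$$\sum_k(\gamma^k-1)u_k\ \ge\ 1\ \ge\ \sum_kk\gamma^{k-1}(\gamma-1)u_k.$$
The two coefficients agree at $k=1$, while $\gamma^k-1<k\gamma^{k-1}(\gamma-1)$ for $k\ge2$. So $u_k=0$ for all $k\ge2$. Then
$$2=\sum_kw_k=\gamma u_1\le\gamma<2,$$
a contradiction. ∎

## 7. What remains open

With one noiseless link, the boundary near Ozarow's sum-rate point is not determined. Theorem 1(b) proves a gap there but gives no explicit lower bound on its size.

At low powers, (2) adds nothing to the no-feedback region, although the arcs of Section 3 remain. For example, at $P_1=P_2=1$, condition (10) covers $\rho\le0.235$, while $\rho^*\approx0.311$. I do not know whether (10) is necessary.

The exact region with two noisy links also remains open.
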